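\documentclass[12pt,reqno,oneside]{amsart}
\usepackage{amsmath,amssymb,cite}

\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]

\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]

\newcommand{\R}{\mathbb{R}}
\DeclareMathOperator{\dv}{div}

\begin{document}

\title[Liouville theorems for the Stokes system]
{An elementary proof of the Liouville theorems for the time-dependent Stokes system}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Jia, Seregin and \v{S}ver\'ak on bounded ancient solutions of the Stokes system with the no-slip condition. The half-space and the whole space are treated by one local energy inequality, with no pressure, Fourier transform or Green tensor.
\end{abstract}

\maketitle

\section{Introduction}

This note concerns bounded solutions of
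\begin{equation}\label{eq:stokes}
\partial_tu-\Delta u+\nabla p=0,\quad \dv u=0\quad\text{in }\Omega\times I,
\qquad u|_{\partial\Omega}=0,
\end{equation}
where $I=(-\infty,0)$ and $\Omega\subset\R^n$, $n\ge2$, is a domain with smooth boundary. Jia, Seregin and \v{S}ver\'ak \cite{JSS12} proved that such solutions have the form
\begin{equation}\label{eq:result}
u(x,t)=\begin{cases}
0&\text{if $\Omega$ is bounded,}\\
a(t)&\text{if $\Omega=\R^n$,}\\
(u'(x_n,t),0)&\text{if $\Omega=\R^n_+=\{x_n>0\}$,}\\
a(t)+O(|x|^{2-n})&\text{if $\Omega$ is an exterior domain, $n\ge3$.}
\end{cases}
\end{equation}
Our purpose is to give a simpler proof, for the same class of solutions.

\begin{definition}
A vector field $u\in L^\infty(\Omega\times I)$ is a \emph{bounded very weak ancient solution} of \eqref{eq:stokes}, or a \emph{solution} for short, if
\begin{equation}\label{eq:weak1}
\int_I\int_\Omega u\cdot(\partial_t\phi+\Delta\phi)\,dx\,dt=0
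\end{equation}
whenever $\phi\in C_c^\infty(\overline\Omega\times I)$ is divergence free and vanishes on $\partial\Omega\times I$, and
\begin{equation}\label{eq:weak2}
\int_I\int_\Omega u\cdot\nabla\psi\,dx\,dt=0
\end{equation}
for all scalar functions $\psi\in C_c^\infty(\overline\Omega\times I)$.
\end{definition}

\begin{theorem}[Jia--Seregin--\v{S}ver\'ak]\label{th:main}
Every bounded very weak ancient solution of \eqref{eq:stokes} has the form \eqref{eq:result} almost everywhere. The function $a$ is bounded, and the remainder in the exterior case is uniform in $t$.
\end{theorem}

\noindent
\textbf{Remarks}: The principal case is the half-space, where nonzero bounded shear flows do exist \cite{SS10}. Our proof of this case rests on one observation. If $v=\partial_ku$ is a derivative along the boundary and $\eta$ is a cutoff function, then
\begin{equation}\label{eq:test}
\phi=\partial_k(\eta v)-(v\cdot\nabla\eta)\,e_k
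\end{equation}
is divergence free and vanishes on the boundary. Testing with $\phi$ gives an energy inequality on cylinders of size $R$ that gains a factor $1/R$ and loses only derivatives in $x_k$ and $t$. The loss is harmless, because we may mollify in these variables. Iterating, we find that $u$ is a polynomial in $x_k$, and hence independent of $x_k$.

\medskip
Liouville theorems of this kind arise in the regularity theory of the Navier--Stokes equations, see \cite{KNSS}. We know of two earlier proofs for the half-space. The one in \cite{JSS12} shows that the mollified velocity and pressure are smooth up to the boundary, and then applies the nonlocal operator $\partial_n+|\nabla'|$, as in Ukai's formula \cite{Ukai}. It needs the theory of $|\nabla'|$ on bounded functions, Schauder estimates for Riesz transforms and the Poisson representation. The one in \cite{JSS13} is by duality and relies on Solonnikov's pointwise bounds for the Green tensor. Related uniqueness theorems for the initial value problem are also proved by duality \cite{Sol,Abe16,MMP}. For exterior domains, \cite{JSS12} uses boundary regularity for the steady Stokes system, Bogovskii's operator, an Oseen layer potential and a bootstrap to remove the dependence on the mollification. Further results for such domains are in \cite{Abe20}.

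The present proof uses none of these tools in the unbounded cases. The half-space and the whole space need only mollification, integration by parts and the Cauchy--Schwarz inequality. The exterior case needs the heat kernel and the Newtonian potential of $\R^n$. The only fact we quote about the Stokes system is the textbook eigenfunction expansion, which serves for the easy case of a bounded domain.

Several ideas are borrowed. From \cite{JSS12} we keep the tangential mollification, the use of test fields with an antisymmetric potential, and the plan of reaching the exterior asymptotics through the decay of the vorticity. Applying an energy inequality to successive derivatives is a classical way to prove Liouville theorems, see \cite[Chapter III]{Gia}. It is also standard to remove the pressure by correcting the divergence of a localized test field. This is usually done with Bogovskii's operator, whereas the correction in \eqref{eq:test} is explicit and local. Finally, the usual Caccioppoli inequality holds for \eqref{eq:stokes} in the interior \cite{Jin} but fails at the boundary \cite{CK}. Lemma \ref{lm:energy} is a weaker substitute, which we have not seen elsewhere.

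Section 2 contains the energy inequality and its iteration. The whole space and bounded domains are treated in Section 3, the half-space in Section 4, and exterior domains in Section 5.

\medskip
\noindent
\textbf{Notation}. We write $x=(x',x_n)$, $B_R=\{|x|<R\}$ and $K_R=B_R\times(-R,0)$; note that $K_R$ has height $R$, not $R^2$. The vectors $e_1,\dots,e_n$ form the standard basis, and $\nabla$, $\dv$, $\Delta$ act in $x$. Constants $C$ depend only on $n$. The symbol $\iint$ denotes integration over $\R^n\times I$. \emph{Solutions are always extended by zero for $x\notin\Omega$}, and their derivatives are taken as distributions in $\R^n\times I$. Thus \eqref{eq:weak2} says that $\dv u=0$ in $\R^n\times I$.

\section{Two technical lemmas}

We first record a special case of \eqref{eq:weak1}. For a scalar function $\psi$, the field $\nabla_{ij}\psi:=e_i\partial_j\psi-e_j\partial_i\psi$ is divergence free. Hence every solution satisfies
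\begin{equation}\label{eq:vort}
\iint u\cdot\nabla_{ij}(\partial_t+\Delta)\psi=0
\end{equation}
for all $\psi\in C_c^\infty(\overline\Omega\times I)$ with $\nabla\psi=0$ on $\partial\Omega\times I$.

In the rest of this section $\Omega$ is $\R^n$ or $\R^n_+$. The \emph{tangential variables} are $(x,t)$ in the first case and $(x',t)$ in the second. The letter $D$ stands for a derivative of any order $\ge0$ in these variables. We call a solution $u$ \emph{regular} if
\[
Du,\ \nabla Du\in L^\infty(\R^n\times I)\quad\text{for every }D.
\]
Each $Du$ is then Lipschitz on $\R^n\times(-\infty,0]$ and vanishes for $x\notin\Omega$. It is again a regular solution, because $D$ preserves the classes of test functions in \eqref{eq:weak1} and \eqref{eq:weak2}.

For any solution $u$, let $u^\epsilon$ be its convolution in the tangential variables with a mollifier of width $\epsilon$ supported in $\{t>0\}$. This is an average of translates of $u$ that are solutions, so it is a solution. Every $Du^\epsilon$ is bounded and is a solution as well, and $u^\epsilon\to u$ in $L^1_{\rm loc}$ as $\epsilon\to0$.

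\begin{lemma}\label{lm:energy}
Let $u$ be a regular solution and $x_k$ a tangential variable. Then for $R\ge1$,
\begin{equation}\label{eq:energy}
\int_{K_R}|\nabla\partial_ku|^2\le\frac CR\int_{K_{2R}}
\big(|\partial_tu|^2+|\nabla u|^2+|\nabla\partial_ku|^2\big).
\end{equation}
\end{lemma}

\noindent
\textbf{Proof}: Since $u$ is Lipschitz, \eqref{eq:weak1} gives
\begin{equation}\label{eq:weak3}
\iint\big(\partial_tu\cdot\phi+\nabla u:\nabla\phi\big)=0
\end{equation}
for divergence-free $\phi\in C_c^\infty(\Omega\times I)$. The identity extends to every divergence-free $\phi$ of bounded support that vanishes for $x\notin\Omega$ and satisfies $\phi,\nabla\phi\in L^2(\R^n\times I)$. To see this, set $\phi=0$ for $t\ge0$, mollify $\phi(x-2\delta e_n,t+2\delta)$ at scale $\delta$, and let $\delta\to0$.

Choose $\eta\in C_c^\infty(B_{2R}\times(-2R,2R))$ with $\eta\ge0$, $\eta=1$ on $K_R$, and first and second derivatives bounded by $C/R$. Put $v=\partial_ku$ and define $\phi$ by \eqref{eq:test}. This field is Lipschitz and vanishes for $x\notin\Omega$. It is divergence free, since $\dv(\eta v)=v\cdot\nabla\eta$. We insert it in \eqref{eq:weak3} and integrate by parts in $x_k$:
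\begin{multline*}
\iint\big(\partial_tv\cdot\eta v+\nabla v:\nabla(\eta v)\big)\\
=-\iint\big(\partial_tu_k\,(v\cdot\nabla\eta)+\nabla u_k\cdot\nabla(v\cdot\nabla\eta)\big).
\end{multline*}
The left side equals
\[
\iint\eta|\nabla v|^2+\frac12\int_{\R^n}(\eta|v|^2)(x,0)\,dx
-\frac12\iint|v|^2(\partial_t\eta+\Delta\eta).
\]
Drop the nonnegative term at $t=0$. Apart from $\iint\eta|\nabla v|^2$, every remaining term contains a derivative of $\eta$. Since $|v|\le|\nabla u|$, the Cauchy--Schwarz inequality gives \eqref{eq:energy}. \qed

\begin{lemma}\label{lm:rigid}
A regular solution is independent of every tangential space variable $x_k$.
\end{lemma}

\noindent
\textbf{Proof}: We show by induction on $m\ge0$ that every regular solution satisfies
\begin{equation}\label{eq:growth}
\int_{K_R}|\nabla\partial_k^{2m}u|^2=O(R^{n+1-m})\quad\text{as }R\to\infty,
\end{equation}
where the implied constant depends on $u$ and $m$. For $m=0$ this holds because $\nabla u$ is bounded. Lemma \ref{lm:energy}, applied to $\partial_k^{2m+1}u$, gives
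\[
\int_{K_R}|\nabla\partial_k^{2m+2}u|^2\le\frac CR
\sum_{w=\partial_tu,\ \partial_ku,\ \partial_k^2u}\ \int_{K_{2R}}|\nabla\partial_k^{2m}w|^2 .
\]
The three fields $w$ are regular solutions, so \eqref{eq:growth} for $m$ implies \eqref{eq:growth} for $m+1$.

For $m=n+2$ the integral in \eqref{eq:growth} tends to zero as $R\to\infty$, so $\partial_k^{2n+5}u=0$. On each line parallel to $e_k$, the field $u$ is therefore a bounded polynomial, that is, a constant. \qed

\section{The cases $\Omega=\R^n$ and $\Omega$ bounded}

\noindent
1. $\Omega=\R^n$.

All variables are tangential, so $u^\epsilon$ is regular. By Lemma \ref{lm:rigid}, $\nabla u^\epsilon=0$. Letting $\epsilon\to0$, we get $u=a(t)$.

\medskip
\noindent
2. $\Omega$ is bounded.

We use the following classical fact, see \cite[Chapter I, Theorem 1.4 and \S2.6]{Temam}. The orthogonal complement of $\{\nabla q:q\in H^1(\Omega)\}$ in $L^2(\Omega;\R^n)$ has an orthonormal basis $(w_m)$ such that
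\[
-\Delta w_m+\nabla q_m=\lambda_mw_m,\qquad\dv w_m=0,\qquad w_m|_{\partial\Omega}=0,
\]
with $\lambda_m>0$ and $w_m,q_m\in C^\infty(\overline\Omega)$.

For $\theta\in C_c^\infty(I)$, take $\phi=\theta w_m$ in \eqref{eq:weak1} and $\psi=\theta q_m$ in \eqref{eq:weak2}. We find that $c_m(t)=\int_\Omega u\cdot w_m\,dx$ satisfies $c_m'=-\lambda_mc_m$ in the sense of distributions. So $c_m$ is a multiple of $e^{-\lambda_mt}$. As it is bounded on $I$, it vanishes. Thus $\int_I\theta u\,dt$ is orthogonal to every $w_m$. It is also orthogonal to all gradients, by \eqref{eq:weak2} and the density of $C^\infty(\overline\Omega)$ in $H^1(\Omega)$. Hence it is zero for every $\theta$, and $u=0$.

\section{The case $\Omega=\R^n_+$}

To apply Lemma \ref{lm:rigid} we need a bound for one normal derivative. We prove it for the zero extension, so that the boundary condition comes with it.

\begin{lemma}\label{lm:regular}
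If $u$ is a solution in $\R^n_+\times I$, then $u^\epsilon$ is regular.
\end{lemma}

\noindent
\textbf{Proof}: Let $w=Du^\epsilon$, a solution whose tangential derivatives are all bounded. We must show that $\partial_nw\in L^\infty(\R^n\times I)$. For the last component this follows from $\partial_nw_n=-\sum_{i<n}\partial_iw_i$.

Fix $i<n$ and put $L=\partial_t-\sum_{k<n}\partial_k^2$. Apply \eqref{eq:vort} to $w$ with $j=n$, and move all tangential derivatives onto $w$:
\begin{equation}\label{eq:third}
\iint w_i\,\partial_n^3\psi=
\iint\big((L\partial_iw_n)\,\psi+(Lw_i)\,\partial_n\psi-(\partial_iw_n)\,\partial_n^2\psi\big).
\end{equation}
The three coefficients on the right are bounded.

Let $f\in C_c^\infty(\R^n\times I)$ be supported in a slab $\{b<x_n<b+1\}$, where $b\in\R$. Fix a smooth function $\zeta$ equal to $1$ on $(-\infty,1]$ and to $0$ on $[2,\infty)$. For $x_n\ge0$ set
\[
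F(x,t)=\int_0^{x_n}(x_n-s)f(x',s,t)\,ds,\qquad\psi=\zeta(x_n-b)F.
\]
Then $\psi\in C_c^\infty(\overline\Omega\times I)$ and $\nabla\psi=0$ for $x_n=0$, so \eqref{eq:third} applies. The function $\psi$ is supported in $\{b\le x_n\le b+2\}$, where
\[
|F|+|\partial_nF|\le3\int_\R|f(x',s,t)|\,ds.
\]
Moreover $\partial_n^2F=f$, and $\zeta(x_n-b)=1$ near the support of $f$. By the Leibniz rule, each of the functions
\[
\psi,\qquad\partial_n\psi,\qquad\partial_n^2\psi-f,\qquad\partial_n^3\psi-\partial_nf
\]
is bounded pointwise by $C(|F|+|\partial_nF|)$, and so has norm at most $C\|f\|_{L^1}$ in $L^1(\Omega\times I)$. Now \eqref{eq:third} gives
\[
\Big|\iint w_i\,\partial_nf\Big|\le M\|f\|_{L^1},
\]
with $M$ independent of $f$ and $b$. Thus in each slab the distribution $\partial_nw_i$ is a function bounded by $M$. These open slabs cover $\R^n\times I$, including $\{x_n=0\}$. \qed

\begin{theorem}
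Every solution in $\R^n_+\times I$ is independent of $x'$ and has $u_n=0$.
\end{theorem}

\noindent
\textbf{Proof}: By Lemmas \ref{lm:regular} and \ref{lm:rigid}, $u^\epsilon$ is independent of $x'$, and so is its limit $u$. Hence $\partial_nu_n=\dv u=0$ in $\R^n\times I$. Since $u_n=0$ for $x_n<0$, we conclude that $u_n=0$. \qed

\section{The case of an exterior domain}

We prove the last line of \eqref{eq:result} in a quantitative form. The argument takes place away from $\partial\Omega$, and needs neither mollification nor boundary regularity.

\begin{theorem}\label{th:ext}
Let $n\ge3$ and $\R^n\setminus\Omega\subset B_R$, and let $u$ be a solution with $|u|\le1$. There is a measurable function $a$ with $|a|\le1$ such that
\[
|u(x,t)-a(t)|\le C\Big(\frac R{|x|}\Big)^{n-2}\quad\text{for almost all }(x,t)\in\Omega\times I.
\]
\end{theorem}

Replacing $u$ by $u(Rx,R^2t)$, we assume that $R=1$. We first estimate the vorticity $\omega_{ij}=\partial_iu_j-\partial_ju_i$. The point is that $\psi$ in \eqref{eq:vort} only has to be constant in $x$ near the obstacle, rather than zero. For this reason only derivatives of the heat kernel enter the estimate.

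\begin{lemma}\label{lm:vort}
In $\{|x|>3\}\times I$ the distribution $\omega_{ij}$ is a function, and $|\omega_{ij}|\le C|x|^{1-n}$.
\end{lemma}

\noindent
\textbf{Proof}: Let $f\in C_c^\infty(\{|x|>3\}\times I)$, let $\Gamma$ be the heat kernel of $\R^n$, and put
\[
g(x,t)=\int_0^\infty\!\!\int_{\R^n}\Gamma(x-y,s)f(y,t+s)\,dy\,ds.
\]
Then $g$ is smooth, vanishes for $t$ near $0$, and solves $(\partial_t+\Delta)g=-f$. Together with its derivatives, it decays rapidly in $x$, locally uniformly in $t$. Also $\nabla g(\cdot,t)\to0$ in $L^1\cap L^\infty$ as $t\to-\infty$. Fix $\zeta\in C_c^\infty(B_2)$ with $\zeta=1$ on $B_1$, and set
\[
h(x,t)=\zeta(x)\big(g(x,t)-g(0,t)\big),\qquad\psi=g-h.
\]
Then $\nabla\psi=0$ in $B_1\supset\partial\Omega$, and $\|\nabla\psi(\cdot,t)\|_{L^1}\to0$ as $t\to-\infty$.

Take $\theta\in C_c^\infty(-2,2)$ with $0\le\theta\le1$ and $\theta=1$ on $[-1,1]$. We use the test function $\theta(t/T)\zeta(x/r)\psi$ in \eqref{eq:vort}, and let first $r\to\infty$ and then $T\to\infty$. The spatial cutoff disappears by the rapid decay. The term containing $\theta'$ is then at most $C\sup_{t\le-T}\|\nabla\psi(\cdot,t)\|_{L^1}$, which tends to zero. Since $(\partial_t+\Delta)\psi=-f-(\partial_t+\Delta)h$, we obtain
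\begin{equation}\label{eq:dual}
|\langle\omega_{ij},f\rangle|=\Big|\iint u\cdot\nabla_{ij}f\Big|
\le\iint|\nabla(\partial_t+\Delta)h|.
\end{equation}

In $B_2$ we have $\partial_tg=-\Delta g$, and therefore
\[
(\partial_t+\Delta)h=\zeta\,(\Delta g)(0,t)+2\nabla\zeta\cdot\nabla g+\big(g-g(0,t)\big)\Delta\zeta.
\]
So the last integrand in \eqref{eq:dual} vanishes outside $B_2$, and at each time it is at most $C\sup_{B_2}(|\nabla g|+|\nabla^2g|)$. For $m=1,2$ the heat kernel satisfies $|\nabla^m\Gamma(z,s)|\le C(|z|^2+s)^{-(n+m)/2}$. Since $|x-y|\ge|y|/3$ when $|x|\le2$ and $|y|\ge3$, this gives
\begin{align*}
\int_I\sup_{B_2}|\nabla^mg|\,dt
&\le C\iint|f(y,t)|\int_0^\infty(|y|^2+s)^{-(n+m)/2}\,ds\,dy\,dt\\
&\le C\iint|y|^{1-n}|f(y,t)|\,dy\,dt.
\end{align*}
Thus $|\langle\omega_{ij},f\rangle|\le C\iint|x|^{1-n}|f|$ for all such $f$, which proves the lemma. \qed

\medskip
\noindent
\textbf{Proof of Theorem \ref{th:ext}}: Let $v=\chi u$, where $\chi(x)$ is smooth, vanishes in $B_4$ and equals $1$ outside $B_5$. Then
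\[
\Delta v_j=\sum_i\partial_iG_{ij},\qquad
G_{ij}:=\partial_iv_j-\partial_jv_i+\delta_{ij}\dv v.
\]
By Lemma \ref{lm:vort} and $\dv u=0$, the $G_{ij}$ are functions with $|G_{ij}|\le C|x|^{1-n}$. By Fubini's theorem, these statements hold in $\R^n$ for almost every $t$. Fix such a $t$, let $N$ be the fundamental solution of $\Delta$, and put $w_j=\sum_i\partial_iN*G_{ij}$. Then
\[
|w(x)|\le C\int_{\R^n}|x-y|^{1-n}|y|^{1-n}\,dy\le C|x|^{2-n}.
\]
Indeed, the integral converges for $x\ne0$ because $2(n-1)>n$, and it is radial and homogeneous of degree $2-n$ in $x$.

We have $\Delta w=\Delta v$ in the sense of distributions. So $v-w$ is harmonic in $\R^n$ and bounded outside $B_1$, and hence equals a constant $a(t)$. This gives the required estimate for $|x|>5$. It follows that $a(t)$ is the limit of the means of $u(\cdot,t)$ over $B_r$ as $r\to\infty$, so $a$ is measurable and $|a|\le1$. For $|x|\le5$ the estimate follows from $|u-a|\le2$. This proves Theorem \ref{th:ext} and completes the proof of Theorem \ref{th:main}. \qed

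\end{document}
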